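\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\p{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\dd{\,\mathrm{d}}
\def\id{\mathbf{1}}
\def\eps{\varepsilon}
\def\st{\le_{\rm st}}
\def\lr{\le_{\rm lr}}
\allowdisplaybreaks

\begin{document}

\title{Stochastic dominance for linear combinations of risks\\ above a Cauchy distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
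We study the distributions for which a linear combination of independent copies becomes stochastically larger as its weights decrease in majorization order. Chen, Hu, Shneer and Zou proved this property for a class of non-negative distributions called inverted concave. We show that it holds for every distribution on the real line that dominates a Cauchy distribution in likelihood ratio order. More generally, it passes upward in that order from any density with a convex reciprocal, and the result allows dependent and heterogeneous risks. Conversely, every non-degenerate distribution with the property dominates a Cauchy distribution in usual stochastic order, and its right tail is asymptotically equivalent to an inverted concave tail. As applications, we characterize the property for several skewed Student families and for all L\'evy processes on the line.

\textbf{Keywords}: infinite mean; Cauchy distribution; likelihood ratio order; majorization order.

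\textbf{MSC2020}: 60E15; 60E07.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent and identically distributed (iid) losses with distribution $F$. When the mean is finite, spreading a fixed total weight more evenly over the losses lowers their weighted sum in convex order. Without a finite mean, the same operation can raise the probability of exceeding every threshold. We say that $F$ satisfies \eqref{SD} if
\begin{equation}\label{SD}\tag{SD}
\sum_{i=1}^n\eta_iX_i\st\sum_{i=1}^n\theta_iX_i
\quad\text{for all $n\ge2$ and all $\overline\theta,\overline\eta\in\R_+^n$ with $\overline\theta\preceq\overline\eta$},
\end{equation}
where $\st$ is usual stochastic order and $\preceq$ is majorization order.

This relation was obtained by \cite{I05} for positive stable distributions and by \cite{CHWZ25} for infinite-mean Pareto distributions. The main theorem of \cite{CHSZ26} establishes it for the class $\cH$ of \emph{inverted concave} distributions, which have essential infimum $0$ and are such that $\overline F(1/u)$ is concave in $u>0$. \cite{ZZSH25} showed that concavity cannot be relaxed to monotonicity of $x\overline F(x)$. \cite{LM26} determined which L\'evy processes satisfy \eqref{SD} at all times, in the bounded variation case and in the symmetric case. \cite{EE26} disproved a conjecture on absolute stable distributions, and \cite{MCL26} studied models with a common multiplicative factor. To our knowledge, the only iid examples so far that are unbounded below are stable distributions of index $1$ and their convolutions with the other examples.

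More is known about the weaker comparison in which $\overline\eta$ has one non-zero entry; see \cite{CEW25}, \cite{ALO25} and \cite{CS26}. In particular, \cite{M25} proved it for increasing convex transforms of a Cauchy random variable. The use of the Cauchy distribution as a benchmark comes from that paper, although we use different orders.

\citet[Section 5]{CHSZ26} asked for a sufficient condition that does not require a lower bound on the losses, and asked how far inverted concavity is from being necessary. We answer both questions. For every non-degenerate distribution $F$ on $\R$, we prove
\begin{equation}\label{sandwich}
G\lr F\text{ for some Cauchy }G
\ \Longrightarrow\ F\text{ satisfies \eqref{SD}}
\ \Longrightarrow\ G\st F\text{ for some Cauchy }G,
\end{equation}
where $\lr$ is likelihood ratio order. In more detail, the results are as follows.
\begin{itemize}
\item If $G$ satisfies \eqref{SD} and has a density with convex reciprocal, then every $F$ with $G\lr F$ satisfies \eqref{SD}. This is a case of Theorem \ref{thm:main}, which also covers dependent and non-identically distributed losses. Taking $G$ to be Cauchy gives the first implication in \eqref{sandwich}, and letting its scale tend to zero recovers the theorem for $\cH$.
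\item Under \eqref{SD} and non-degeneracy alone, the limits of $xF(-x)$ and $x\overline F(x)$ exist, and the first is strictly smaller than the second unless $F$ is Cauchy. Moreover, $\overline F$ is asymptotically equivalent to the tail of a member of $\cH$ (Theorem \ref{thm:nec}). Thus $\cH$ describes exactly the right tails that \eqref{SD} permits.
\item A L\'evy process satisfies \eqref{SD} at all times if and only if it has no Gaussian part and its L\'evy measure is $r(y)y^{-2}\dd y$ with $r$ increasing on $\R$ (Theorem \ref{thm:levy}).
\end{itemize}

Sections \ref{sec:suff}, \ref{sec:nec} and \ref{sec:levy} prove these three results. Section \ref{sec:gap} shows that neither implication in \eqref{sandwich} can be reversed, and that neither holds with the hazard rate or reversed hazard rate order. Section \ref{sec:conc} lists remaining questions. Two calculations are placed in the appendices.

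\subsection*{Notation}
We write $\R_+=[0,\infty)$, $x_+=\max(x,0)$ and $\overline F=1-F$. Monotonicity is meant in the weak sense, and coordinatewise on $\R^n$. For vectors with equal sums, $\overline\theta\preceq\overline\eta$ means that, for each $k$, the sum of the $k$ smallest entries of $\overline\theta$ is at least that of $\overline\eta$. We write $G\st F$ if $\overline G\le\overline F$, and $G\lr F$ if $\mathrm dF=h\dd G$ for an increasing $h:\R\to\R_+$. The latter is the usual likelihood ratio order when the support of $G$ is unbounded above, which is the only case we need. The Cauchy$(m,\sigma)$ distribution has density $\sigma/(\pi((x-m)^2+\sigma^2))$, where $m\in\R$ and $\sigma>0$. The Pareto$(\alpha)$ distribution has tail $x^{-\alpha}$ for $x\ge1$.

\section{Stochastic dominance and likelihood ratio order}\label{sec:suff}

\subsection{Elementary properties}

We use the following facts from \citet[Proposition 1 and the proof of Theorem 1]{CHSZ26}. It is enough to verify \eqref{SD} for $n=2$. The property is preserved by increasing affine maps, by convolution and by weak convergence. Every Cauchy distribution satisfies \eqref{SD}, since the two sums then have the same distribution.

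\subsection{Reference distributions}

\begin{definition}
A \emph{reference distribution} is a distribution $G$ that satisfies \eqref{SD} and has a density $g$ such that $1/g:\R\to(0,\infty]$ is convex. We write $F\in\cR$ if $G\lr F$ for some reference distribution $G$, and $F\in\cC$ if $G\lr F$ for some Cauchy distribution $G$.
\end{definition}

Densities with convex reciprocal are those of the one-dimensional convex measures of \cite{B75}. The reciprocal of a Cauchy density is a positive quadratic, so $\cC\subseteq\cR$. Explicitly, $F\in\cC$ if and only if $F$ has a density $f$ such that
\begin{equation}\label{classC}
\big((x-m)^2+\sigma^2\big)f(x)\text{ is increasing on $\R$ for some $m\in\R$ and $\sigma>0$.}
\end{equation}
The class $\cH$ lies at the boundary $m=\sigma=0$.

\begin{proposition}\label{prop:H}
Every $F\in\cH$ is a weak limit of distributions in $\cC$.
\end{proposition}
\begin{proof}
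The concave function $\overline F(1/u)$ tends to $0$ as $u\downarrow0$, so it is the integral of a decreasing function. Hence $F$ consists of a mass $w\ge0$ at the origin and a density $h(x)/x^2$, where $h$ is increasing and vanishes on $(-\infty,0]$. As $\sigma\downarrow0$, the measures
\[
\frac{w\sigma/\pi+h(x)}{x^2+\sigma^2}\dd x
\]
converge weakly to $F$, and their masses tend to $1$. After normalization they satisfy \eqref{classC}.
\end{proof}

\begin{example}[Pareto distribution]\label{ex:pareto}
The function $((x-1/2)^2+1/4)/x^2$ is increasing for $x\ge1$. Hence Pareto$(\alpha)$ belongs to $\cC$ for $0<\alpha\le1$.
\end{example}

\begin{example}[Truncated Cauchy distribution]
A Cauchy$(m,\sigma)$ random variable conditioned to be positive has its distribution in $\cC$. For $m>0$ it is not in $\cH$, because $x^2f(x)$ decreases strictly for $x>(m^2+\sigma^2)/m$. Examples supported on the whole line are given in Table \ref{tab} below.
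\end{example}

\begin{example}[A reference distribution outside $\cC$]\label{ex:sum}
Let $Z_1,Z_2$ be independent Pareto$(1)$ random variables. For $a\in(0,1)$, $b=1-a$ and $x\ge1$, integration by partial fractions gives
\begin{equation}\label{pareto}
\p(aZ_1+bZ_2>x)=\frac1x+\frac{ab}{x^2}\log\Big(1+\frac{x(x-1)}{ab}\Big).
\end{equation}
The sum $Z_1+Z_2$ satisfies \eqref{SD} by closure under convolution. Appendix \ref{app:sum} shows that its density has a convex reciprocal and that its distribution lies neither in $\cC$ nor in any translate of $\cH$. So $\cR$ is strictly larger than $\cC$.
\end{example}

\subsection{Main result}

Call a function $p:\R\to\R_+$ \emph{unimodal} if every set $\{p\ge c\}$ is an interval. Given Borel functions $p,q:\R\to\R_+$ and $\phi:\R^2\to\R_+$, put
\[
K_\phi(s)=\int_\R\phi(u,s-u)\,p(u)\,q(s-u)\dd u ,
\]
and write $K_1$ when $\phi\equiv1$. For log-concave densities $p,q$ and increasing $\phi$, a theorem of \cite{E65} says that $K_\phi/K_1$ is increasing. The next lemma draws a weaker conclusion from unimodality alone.

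\begin{lemma}\label{lem:uni}
Let $p$ and $q$ be unimodal, let $s>0$, and suppose that $K_1(-s)\le K_1(s)<\infty$. Then $K_\phi(-s)\le K_\phi(s)$ for every increasing Borel function $\phi:\R^2\to\R_+$.
\end{lemma}
\begin{proof}
A unimodal function with $p(u+2s)<p(u)$ satisfies $p(u'+2s)\le p(u')$ for all $u'>u$. Otherwise, since $u'$ and $u+2s$ both lie between $u$ and $u'+2s$, unimodality would give
\[
p(u)\le p(u')<p(u'+2s)\le p(u+2s)<p(u).
\]
Let $m_\pm(u)=p(u)q(\pm s-u)$. Then
\begin{align*}
m_+(u)-m_-(u)&=p(u)\,[q(s-u)-q(-s-u)],\\
m_+(u+2s)-m_-(u)&=[p(u+2s)-p(u)]\,q(-s-u).
\end{align*}
Thus, if the first difference is negative at some point, it is non-positive to the left of that point. If the second difference is negative at some point, it is non-positive to the right of that point.

We claim that, for every interval with endpoints $-\infty\le\alpha\le\beta\le\infty$,
\begin{equation}\label{interval}
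\int_\alpha^\beta m_-(u)\dd u\le\int_\alpha^{\beta+2s}m_+(u)\dd u .
\end{equation}
This is immediate if either difference is non-negative throughout $(\alpha,\beta)$. Otherwise each is negative somewhere in $(\alpha,\beta)$, and therefore
\[
\int_{-\infty}^\alpha m_+\le\int_{-\infty}^\alpha m_-
\qquad\text{and}\qquad
\int_{\beta+2s}^\infty m_+\le\int_\beta^\infty m_- .
\]
Together with $\int_\R m_-\le\int_\R m_+<\infty$, these inequalities give \eqref{interval}.

By integrating over level sets, we may assume that $\phi$ is an increasing indicator function. Let $E=\{u:\phi(u,-s-u)=1\}$ and $O=\bigcup_{u\in E}(u,u+2s)$. Monotonicity gives $\phi(u',s-u')=1$ for all $u'\in O$. The open set $O$ is a countable disjoint union of intervals $(\alpha_j,\beta_j+2s)$ with $\alpha_j\le\beta_j$, and $E\subseteq\bigcup_j[\alpha_j,\beta_j]$. Summing \eqref{interval} over $j$ yields
$K_\phi(-s)=\int_Em_-\le\int_Om_+\le K_\phi(s)$.
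\end{proof}

As in \cite{CHSZ26}, we split a tail probability according to which of two losses exceeds the threshold. We then measure the distances to the threshold on a logarithmic scale. Fix a density $g$, a threshold $x\in\R$, and a Borel function $h\ge0$ that is integrable against $g(y_1)g(y_2)$. Define
\begin{gather*}
J_h(a)=\iint\id_{\{ay_1+(1-a)y_2>x\}}\,h(y_1,y_2)\,g(y_1)g(y_2)\dd y_1\dd y_2,\\
p(u)=e^ug(x+e^u),\qquad q(v)=e^{-v}g(x-e^{-v}),\\
\phi(u,v)=h(x+e^u,x-e^{-v}),\qquad \phi^*(u,v)=h(x-e^{-v},x+e^u).
\end{gather*}

\begin{lemma}\label{lem:rep}
Let $\ell(a)=\log((1-a)/a)$, with $\ell(0)=\infty$. For $0\le a<a'\le1/2$,
\[
J_h(a')-J_h(a)=\int_{\ell(a')}^{\ell(a)}\big[K_\phi(s)-K_{\phi^*}(-s)\big]\dd s .
\]
\end{lemma}
\begin{proof}
When $y_1$ and $y_2$ are on the same side of $x$, the indicator in $J_h(a)$ does not depend on $a$. At $(y_1,y_2)=(x+e^u,x-e^{-v})$ it equals $1$ exactly when $u+v>\ell(a)$. At $(y_1,y_2)=(x-e^{-v},x+e^u)$ it equals $1$ exactly when $u+v>-\ell(a)$. These two quadrants contribute $\int_{\ell(a)}^\infty K_\phi$ and $\int_{-\ell(a)}^\infty K_{\phi^*}$, respectively, and the formula follows.
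\end{proof}

For $y\in\R^n$, let $y^{ij}$ be the vector obtained by exchanging $y_i$ and $y_j$.

\begin{theorem}\label{thm:main}
Let $g$ be the density of a reference distribution, for instance a Cauchy density. Suppose that $(X_1,\dots,X_n)$ has density $h(y)\prod_{i=1}^ng(y_i)$, where $h:\R^n\to\R_+$ is Borel, increasing, and satisfies
\begin{equation}\label{arr}
h(y)\ge h(y^{ij})\quad\text{whenever $i<j$ and $y_i\ge y_j$.}
\end{equation}
Then
\[
\sum_{i=1}^n\eta_iX_i\st\sum_{i=1}^n\theta_iX_i
\]
for all $\overline\theta\preceq\overline\eta$ in $\R_+^n$ whose entries are arranged in increasing order. If $h$ is symmetric, the entries may be in any order. In particular, every $F\in\cR$ satisfies \eqref{SD}.
\end{theorem}
\begin{proof}
First let $n=2$ and fix $x\in\R$. For $c>0$, the sets
\[
\{t>0:t\,g(x\pm t)\ge c\}=\{t>0:1/g(x\pm t)-t/c\le0\}
\]
are intervals, because $1/g$ is convex. Hence $p$ and $q$ are unimodal. Since $g$ satisfies \eqref{SD}, the function $J_1$ is increasing on $[0,1/2]$. Lemma \ref{lem:rep} with $h\equiv1$ therefore gives $K_1(-s)\le K_1(s)<\infty$ for almost every $s>0$. The function $\phi$ is increasing, and $\phi^*\le\phi$ by \eqref{arr}. By Lemma \ref{lem:uni},
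\[
K_{\phi^*}(-s)\le K_\phi(-s)\le K_\phi(s)\quad\text{for almost every }s>0.
\]
Lemma \ref{lem:rep} now shows that $J_h$ is increasing on $[0,1/2]$.

For general $n$, suppose that $w'\in\R_+^n$ is obtained from $w\in\R_+^n$ by moving some weight from coordinate $j$ to coordinate $i<j$, and that $w_i'\le w_j'$. Given the other coordinates, the pair $(X_i,X_j)$ has a density of the form just treated. Conditioning and dividing the weights by $w_i+w_j$, we obtain $\sum_lw_lX_l\st\sum_lw'_lX_l$.

It remains to pass from $\overline\eta$ to $\overline\theta$ by such transfers. We use the standard construction \citep[cf.][Lemma 2.B.1]{MOA11}. Start with $w=\overline\eta$, so that $\sum_{l\le k}w_l\le\sum_{l\le k}\theta_l$ for every $k$, with equality for $k=n$. If $w\ne\overline\theta$, let $i$ be the first index with $w_i\ne\theta_i$, and let $j$ be the first index with $w_j>\theta_j$. Then $w_i<\theta_i$ and $i<j$. Move the amount $\min(\theta_i-w_i,w_j-\theta_j)$ from $j$ to $i$. The new vector satisfies $w_i'\le\theta_i\le\theta_j\le w_j'$ and the same partial sum inequalities, and it agrees with $\overline\theta$ in more coordinates. After at most $n$ transfers we reach $\overline\theta$.

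A symmetric $h$ satisfies \eqref{arr} and makes the vector exchangeable. For iid losses with density $h_0g$, where $h_0$ is increasing, take $h(y)=\prod_ih_0(y_i)$.
\end{proof}

By Proposition \ref{prop:H} and closure under weak convergence, Theorem \ref{thm:main} contains Theorem 1 of \cite{CHSZ26}. We record two consequences outside the iid setting.

\begin{corollary}\label{cor:het}
Let $X_i\sim F_i$, $i=1,\dots,n$, be independent, and let $\overline\theta\preceq\overline\eta$ in $\R^n_+$.
\begin{enumerate}[{\rm(i)}]
\item If $F_n\in\cR$, $F_n\lr\dots\lr F_1$, and both weight vectors are arranged in increasing order, then $\sum_i\eta_iX_i\st\sum_i\theta_iX_i$.
\item If $F_1=\dots=F_n\in\cR$, then the same inequality holds conditionally on any event $\{(X_1,\dots,X_n)\in A\}$ of positive probability, where $A$ is Borel and $\id_A$ is symmetric and increasing.
\end{enumerate}
\end{corollary}
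\begin{proof}
Write the density of $F_i$ as $h_ig$, with $g$ a reference density and $h_i$ increasing. In (i), for $i<j$ the function $h_i$ is the product of $h_j$ and a non-negative increasing function. Hence $\prod_ih_i(y_i)$ satisfies \eqref{arr}. In (ii), take $h(y)$ proportional to $\id_A(y)\prod_ih_1(y_i)$.
\end{proof}

\begin{remark}
For Pareto distributions with different tail parameters, part (i) is due to \cite{CHWZ25}. Part (ii) applies to stress scenarios in which the total loss, or the $k$th largest loss, exceeds a given level.
\end{remark}

\section{Necessary conditions}\label{sec:nec}

\subsection{The tails of a distribution satisfying (SD)}

In this subsection we assume no density, no bound on the support and no regular variation. Let $X,X_1,X_2$ be iid with a distribution $F$ satisfying \eqref{SD}. Put
\[
S=X_1+X_2,\qquad D=X_1-X_2,\qquad B=\{|D|>2|S|\},
\]
and, for $0<\eps\le1/2$, define the random tent function
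\[
T_\eps(s)=\big(\eps|D|-|S-s|\big)_+,\qquad s\in\R .
\]
It is $1$-Lipschitz, it has integral $\eps^2D^2$, and its derivative is
$2\id_{\{S>s\}}-\id_{\{S+\eps D>s\}}-\id_{\{S-\eps D>s\}}$ almost everywhere. Since $(1,1)\preceq(1+\eps,1-\eps)$, it follows that
\begin{equation}\label{tent}
\E[T_\eps(s')-T_\eps(s)]=2\int_s^{s'}\big[\p(S>t)-\p(S+\eps D>t)\big]\dd t\ge0,\qquad s<s'.
\end{equation}
We shall read off both tails of $F$ from the increasing function $s\mapsto\E[T_\eps(s)]$. The first task is to show that it is finite. This requires control of the event $B$, on which two large values of opposite sign may cancel.

\begin{lemma}\label{lem:bounds}
As $x\to\infty$, we have $\overline F(x/2)=O(\overline F(2x))$ and $F(-x)=O(1/x)$. Moreover, $\E[|D|\id_B]<\infty$.
\end{lemma}
\begin{proof}
By \eqref{SD}, $2X\st S$. If $S>2x$, then either one summand exceeds $3x/2$, or one exceeds $x$ and the other exceeds $x/2$. Hence
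\[
\overline F(x)\le2\overline F(3x/2)+2\overline F(x)\overline F(x/2).
\]
So $\overline F(x)\le4\overline F(3x/2)$ for large $x$, which gives the first assertion.

Let $L(x)=F(-x)$. For large $x$,
\begin{align*}
L(x)\ge\p(S\le-2x)&\ge\p\big(\min(X_1,X_2)\le-3x,\ \max(X_1,X_2)\le x\big)\\
&=L(3x)\big(2F(x)-L(3x)\big)\ge\sqrt3\,L(3x).
\end{align*}
Thus $L(x)=O(x^{-1/2})$, and for every $\kappa>0$,
\[
M_\kappa=\sup_{x>0}\frac{xL(x)}{1+\kappa\sqrt x}<\infty .
\]
We bound $M_\kappa$ uniformly in $\kappa$. Let $T=T_{1/2}$ and $r>0$. Then
\[
T(-r)-T(0)\ge\min(T(-r),r)-\min(T(0),2r).
\]
This is clear if $T(0)\le2r$, and it follows from the Lipschitz property otherwise. By \eqref{tent},
\begin{equation}\label{trunc}
\E[\min(T(-r),r)]\le\E[\min(T(0),2r)].
\end{equation}

Choose $r_0>0$ with $\p(|X|\le r_0/20)\ge1/2$ and $\overline F(r_0)\le1/1440$, and let $r\ge r_0$. If $|X_1|\le r/20$ and $r\le-X_2<6r/5$, then $T(-r)\ge19r/40-r/4\ge r/5$. So the left side of \eqref{trunc} is at least $r(L(r)-L(6r/5))/10$.

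Next, $T(0)$ vanishes outside $B$. On $B$, the values of $X_1,X_2$ are $y$ and $-z$ in some order, with $0<y/3<z<3y$, and $T(0)\le y$. The right side of \eqref{trunc} is therefore at most
\[
2\int_{(0,\infty)}\min(y,2r)\,L(y/3)\dd F(y)\le2r_0+6\overline F(r_0)M_\kappa(1+\kappa\sqrt r).
\]
Here we used $\min(y,2r)L(y/3)\le3M_\kappa(1+\kappa\sqrt r)$, which follows by treating $y\le3r$ and $y>3r$ separately. Consequently,
\[
L(r)-L(6r/5)\le\frac{20r_0+60\overline F(r_0)M_\kappa(1+\kappa\sqrt r)}{r}.
\]
Sum this over $r=(6/5)^jx$, $j\ge0$, using $\sum_j(5/6)^j=6$ and $\sum_j(5/6)^{j/2}<12$. For $x\ge r_0$ we get
\[
xL(x)\le120r_0+720\overline F(r_0)M_\kappa(1+\kappa\sqrt x).
\]
This bound is trivial for $x<r_0$. Hence $M_\kappa\le120r_0+M_\kappa/2$. Letting $\kappa\downarrow0$ gives $xL(x)\le240r_0$ for all $x>0$.

Finally, $|D|=y+z\le4y$ on $B$, so $\E[|D|\id_B]\le8\int_{(0,\infty)}yL(y/3)\dd F(y)<\infty$.
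\end{proof}

Now fix $0<\eps\le1/4$. Since $T_\eps(s)\le|D|\id_B+|s|$, the function
\[
W(s)=\E[T_\eps(s)]
\]
is finite, and it is increasing by \eqref{tent}. Put $R_\pm(x)=\p(\pm X>x)$ and
\[
\psi(y)=\int_1^\infty\big(\eps|y|-|y-s|\big)_+\frac{\mathrm ds}{s^2}.
\]
We have $\psi(y)=0$ for $y\le0$, and $\psi(y)=\int_{1/y}^\infty(\eps-|1-t|)_+t^{-2}\dd t$ for $y>0$. Thus $\mathrm d\psi$ is a positive measure on $[1/(1+\eps),1/(1-\eps)]$, with total mass $\gamma=-\log(1-\eps^2)<1/2$.

\begin{lemma}\label{lem:asym}
For either choice of sign, as $x\to\infty$,
\begin{equation}\label{asym}
\int_x^\infty W(\pm s)\frac{\mathrm ds}{s^2}=(2+o(1))\int R_\pm(xy)\dd\psi(y)+o(1/x).
\end{equation}
\end{lemma}
\begin{proof}
For $x>0$, let $\Psi_x=\int_x^\infty T_\eps(s)s^{-2}\dd s$. We claim that
\begin{equation}\label{pointwise}
\big|\Psi_x-\psi(X_1/x)-\psi(X_2/x)\big|
\le\sum_{i=1}^2\id_{\{X_i>x/2\}}\Big(\min\Big(\frac{2|X_{3-i}|}{x},1\Big)+\frac{|D|\id_B}{x}\Big).
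\end{equation}
If $X_1,X_2\le x/2$, the three terms on the left vanish. By symmetry, we may thus assume $X_1>x/2$.

Suppose that $|X_2|\le x/2$. Then $\psi(X_2/x)=0$. Replacing $X_2$ by $0$ changes $T_\eps(s)$ by at most $2|X_2|$ and turns $\Psi_x$ into $\psi(X_1/x)$. So the left side is at most $2|X_2|/x\le1$.

Suppose that $|X_2|>x/2$. We have $0\le\psi(X_1/x)+\psi(X_2/x)\le1$. On $B$, we use $\Psi_x\le|D|/x$. Outside $B$, the tent has integral $\eps^2D^2$ and is supported where $|s|\ge|S|-\eps|D|\ge\eps|D|$, so $\Psi_x\le1$. This proves \eqref{pointwise}.

The bound \eqref{pointwise} is deterministic, so it also applies to $(-X_1,-X_2)$, whose tent is $T_\eps(-s)$. Take expectations in both versions. Independence, dominated convergence and $\E[|D|\id_B]<\infty$ give
\[
\int_x^\infty W(\pm s)\frac{\mathrm ds}{s^2}=2\int R_\pm(xy)\dd\psi(y)+o(1)R_\pm(x/2)+o(1/x).
\]
By Lemma \ref{lem:bounds}, $R_-(x/2)=O(1/x)$ and $R_+(x/2)=O(R_+(2x))$. Since $\gamma R_+(2x)\le\int R_+(xy)\dd\psi(y)$, we obtain \eqref{asym}.
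\end{proof}

\begin{theorem}\label{thm:nec}
Let $F$ be a non-degenerate distribution on $\R$ satisfying \eqref{SD}.
\begin{enumerate}[{\rm(i)}]
\item The limits $c_-=\lim_{x\to\infty}xF(-x)\in[0,\infty)$ and $c_+=\lim_{x\to\infty}x\overline F(x)\in[c_-,\infty]$ exist.
\item We have $c_-=c_+$ if and only if $F$ is a Cauchy distribution. In particular, $c_+>0$.
\item There is a Cauchy distribution $G$ with $G\st F$.
\item There is a distribution $H\in\cH$ with $\overline F(x)/\overline H(x)\to1$ as $x\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Since $W$ is increasing, $x\int_x^\infty W(\pm s)s^{-2}\dd s\to W(\pm\infty)$, where $W(-\infty)$ is finite and at most $W(+\infty)$. By \eqref{asym},
\begin{equation}\label{limit}
2x\int R_\pm(xy)\dd\psi(y)\longrightarrow W(\pm\infty).
\end{equation}
The integral lies between $\gamma R_\pm(x/(1-\eps))$ and $\gamma R_\pm(x/(1+\eps))$. Hence
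\[
(1-\eps)\limsup_{x\to\infty}xR_\pm(x)\le\frac{W(\pm\infty)}{2\gamma}\le(1+\eps)\liminf_{x\to\infty}xR_\pm(x).
\]
As $\eps$ can be arbitrarily small, both limits exist. The display also gives $c_-<\infty$ and $(1-\eps)c_-\le(1+\eps)c_+$, so $c_-\le c_+$.

(ii) A Cauchy$(m,\sigma)$ distribution has $c_-=c_+=\sigma/\pi$. Conversely, let $c_-=c_+$. By \eqref{limit},
\[
W(-\infty)=2c_-\int y^{-1}\dd\psi(y)=W(+\infty),
\]
so $W$ is constant. By \eqref{tent}, whose integrand is non-negative, $S+\eps D$ and $S$ have the same distribution. The characteristic function $\varphi$ of $F$ therefore satisfies
\[
\varphi((1+\eps)t)\,\varphi((1-\eps)t)=\varphi(t)^2,\qquad t>0,\quad 0<\eps\le1/4 .
\]
If $\varphi$ had a positive zero, it would have a smallest one $t_0$, and $t_0/(1+\eps)$ would be another. So $\varphi$ has a continuous logarithm $\chi$ on $\R_+$ with $\chi(0)=0$. By continuity, $\chi((1+\eps)t)+\chi((1-\eps)t)=2\chi(t)$. A continuous function that is locally midpoint affine is affine. Hence $\varphi(t)=e^{(\mathrm im-\sigma)t}$ for $t\ge0$, with $m\in\R$ and $\sigma\ge0$. Since $F$ is non-degenerate, $\sigma>0$.

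(iii) By (ii), we may assume $c_-<c_+$. Let $C$ be Cauchy$(0,\sigma)$ with $c_-<\sigma/\pi<c_+$. There is $x_0>0$ such that $\p(C>x)\le\overline F(x)$ whenever $|x|\ge x_0$. For $|x|<x_0$,
\[
\p(C>x+2x_0)\le\p(C>x_0)\le\overline F(x_0)\le\overline F(x).
\]
Thus $C-2x_0\st X$.

(iv) Let $k(u)=\overline F(1/u)$. It suffices to find a positive concave function $\hat k$ on $(0,\infty)$ with $\hat k(u)/k(u)\to1$ as $u\downarrow0$. Such a function is increasing and tends to $0$ at the origin. Then $\overline H(x)=\min(\hat k(1/x),1/2)$ for $x>0$, with the remaining mass at $0$, defines the required $H$.

If $c_+<\infty$, take $\hat k(u)=c_+u$. If $c_+=\infty$, let $\hat k$ be the least concave majorant of $k$. The function
\[
V(u)=\frac1{2\gamma}\int_{1/u}^\infty W(s)\frac{\mathrm ds}{s^2}=\frac1{2\gamma}\int_0^uW(1/v)\dd v
\]
is finite and concave, with $V(0+)=0$. Since $c_+=\infty$, the last term in \eqref{asym} is negligible, and
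\[
(1-o(1))\,V\Big(\frac u{1+\eps}\Big)\le k(u)\le(1+o(1))\,V\Big(\frac u{1-\eps}\Big),\qquad u\downarrow0 .
\]
By concavity of $V$, there is $u_0>0$ such that $V/(1+2\eps)\le k\le V/(1-2\eps)$ on $(0,u_0]$. As $k\le1$, the concave function $V(u)/(1-2\eps)+u/u_0$ majorizes $k$ on all of $(0,\infty)$. Since $u/k(u)\to0$,
\[
\limsup_{u\downarrow0}\frac{\hat k(u)}{k(u)}\le\frac{1+2\eps}{1-2\eps}.
\]
The function $\hat k\ge k$ does not depend on $\eps$, so letting $\eps\downarrow0$ completes the proof.
\end{proof}

Since every member of $\cH$ satisfies \eqref{SD}, part (iv) is the best possible statement about the right tail up to asymptotic equivalence.

\subsection{Families in which the two conditions coincide}

\begin{corollary}\label{cor:fam}
\begin{enumerate}[{\rm(i)}]
\item Let $F$ have a density $f$ such that $((x-m)^2+\sigma^2)f(x)$ is monotone for some $m\in\R$ and $\sigma>0$. Then $F$ satisfies \eqref{SD} if and only if this function is increasing.
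\item A distribution in Table \ref{tab} satisfies \eqref{SD} if and only if its parameters meet the condition in the last column.
\end{enumerate}
\end{corollary}

\begin{table}[ht]
\centering
\caption{Skewed Student families. Here $w=x/\sqrt{1+x^2}$, $\alpha>0$, and $t_{\alpha+1}$ is the Student distribution function with $\alpha+1$ degrees of freedom. The parameter $\beta$ is real in the first three rows and positive in the last.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
\hline
Family & Density, up to scale and normalization & Condition\\ \hline
Pearson type IV & $(1+x^2)^{-(\alpha+1)/2}\,e^{\beta\arctan x}$ & $\alpha=1$, $\beta\ge0$\\
Skew-$t$ & $(1+x^2)^{-(\alpha+1)/2}\,t_{\alpha+1}(\beta w\sqrt{\alpha+1})$ & $\alpha=1$, $\beta\ge0$\\
Noncentral $t$ & $(1+x^2)^{-(\alpha+1)/2}\int_0^\infty y^\alpha e^{\beta wy-y^2/2}\dd y$ & $\alpha=1$, $\beta\ge0$\\
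Jones--Faddy & $(1+w)^{(\alpha+1)/2}(1-w)^{(\beta+1)/2}$ & $\beta\le1\le\alpha$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
(i) Sufficiency is Theorem \ref{thm:main}. The limits of the monotone function at $\pm\infty$ are $c_\pm$, so Theorem \ref{thm:nec}(i) gives necessity.

(ii) Under each stated condition, $(1+x^2)f(x)$ is increasing; for the last row, use $1+x^2=1/(1-w^2)$. Conversely, in the first three rows both tails have exact order $x^{-\alpha}$. The requirements $c_-<\infty$ and $c_+>0$ force $\alpha=1$, and then (i) forces $\beta\ge0$. In the last row, the left and right tails have exact orders $x^{-\alpha}$ and $x^{-\beta}$, and the same two requirements give $\beta\le1\le\alpha$.
\end{proof}

\section{Infinitely divisible distributions}\label{sec:levy}

\citet[Theorems 1(ii) and 2(ii)]{LM26} proved the next result for processes of bounded variation and for symmetric processes without a Gaussian part. Their Proposition 1 also gives a necessary condition on each half-line for a general L\'evy measure. The full criterion includes a comparison across the origin.

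\begin{theorem}\label{thm:levy}
Let $(Y_t)_{t\ge0}$ be a real L\'evy process with Gaussian variance $A$ and L\'evy measure $\nu$. Then $Y_t$ satisfies \eqref{SD} for every $t>0$ if and only if $A=0$ and $\nu(\mathrm dy)=r(y)y^{-2}\dd y$ for an increasing function $r:\R\to\R_+$.
\end{theorem}
\begin{proof}
For sufficiency, we may take $t=1$, since $tr$ is also increasing. We may also assume $r\ge\delta>0$, by replacing $r$ with $r+\delta$ and then letting $\delta\downarrow0$. The measure $r(y)(y^2+\sigma^2)^{-1}\dd y$ has finite mass, which is at least $\pi\delta/\sigma$ and decreases continuously to $0$ as $\sigma$ grows. For each positive integer $k$, choose $\sigma_k$ so that the mass is $k$, and call this measure $\nu_k$. Then $\sigma_k\downarrow0$, $\sigma_k\ge\pi\delta/k$ and $\nu_k/k\in\cC$.

Let $\varphi_k$ be the characteristic function of $\nu_k/k$, and let $b_k=\int_{[-1,1]}y\,\nu_k(\mathrm dy)=O(\log k)$. Dominated convergence gives, for $z\in\R$,
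\[
k(\varphi_k(z)-1)-\mathrm izb_k\longrightarrow\int\big(e^{\mathrm izy}-1-\mathrm izy\id_{\{|y|\le1\}}\big)\,\nu(\mathrm dy).
\]
In particular, $k|\varphi_k(z)-1|^2\to0$. Hence $\varphi_k(z)^ke^{-\mathrm izb_k}$ converges to the characteristic function of a translate of $Y_1$. Theorem \ref{thm:main} and the closure properties of \eqref{SD} give the claim.

For necessity, recall that the characteristic exponent divided by $z^2$ tends to $-A/2$ as $|z|\to\infty$. Thus $Y_t/\sqrt t$ converges weakly to $N(0,A)$ as $t\downarrow0$. The limit satisfies \eqref{SD}, so $A=0$ by Theorem \ref{thm:nec}.

Let $Y'$ be an independent copy of $Y$. For a bounded continuous function $\Phi$ on $\R^2$ that vanishes near the origin, \citet[Corollary 8.9]{S99} gives
\[
\lim_{t\downarrow0}t^{-1}\E[\Phi(Y_t,Y_t')]=\int\big(\Phi(y,0)+\Phi(0,y)\big)\,\nu(\mathrm dy).
\]
For non-zero $s<s'$, the difference $T_\eps(s')-T_\eps(s)$ is such a function of $(X_1,X_2)$. By \eqref{tent}, the function
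\[
r_\eps(s)=\eps^{-2}\int\big(\eps|y|-|y-s|\big)_+\,\nu(\mathrm dy)
\]
is increasing on $\R\setminus\{0\}$. As $\eps\downarrow0$, the measures $r_\eps(s)\dd s$ converge vaguely on $\R\setminus\{0\}$ to $y^2\nu(\mathrm dy)$. Since $r_\eps(s)\le\int_R^{R+1}r_\eps$ for $s\le R$ and $R>0$, the functions $r_\eps$ are locally uniformly bounded. Helly's selection theorem now provides an increasing density $r$ for $y^2\nu(\mathrm dy)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:levy} also contains the characterizations for compound Poisson and stable distributions in \cite{CHSZ26}. Its proof shows that all these examples are limits of translated sums of independent variables from $\cC$.
\end{remark}

\section{The gap between the two conditions}\label{sec:gap}

It would be natural to hope that \eqref{SD} is equivalent to dominating a Cauchy distribution in one of the standard orders. Two such orders lie between $\lr$ and $\st$ \citep[Chapter 1]{SS07}. A distribution $F$ dominates $G$ in \emph{hazard rate order} if $\overline F/\overline G$ is increasing, and in \emph{reversed hazard rate order} if $F/G$ is increasing. The following examples show that neither is sufficient and neither is necessary. In particular, both implications in \eqref{sandwich} are strict.

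\begin{example}[The two orders together are not sufficient]
Let $Z$ be Pareto$(1)$, and let $Y$ be independent of $Z$ with
\[
\p(Y>x)=x^{-1/2}e^{-(\sin\log x)/2},\qquad x\ge1 .
\]
This function is decreasing, while $x\p(Y>x)$ is increasing. For $X=\max(Y,Z)$ and $x>1$, both
\[
\frac{\p(X>x)}{\p(Z>x)}=1+\Big(1-\frac1x\Big)x\p(Y>x)
\qquad\text{and}\qquad
\frac{\p(X\le x)}{\p(Z\le x)}=\p(Y\le x)
\]
are increasing. By Example \ref{ex:pareto} and transitivity, $X$ dominates Cauchy$(1/2,1/2)$ in both orders.

As $u\downarrow0$, $\p(X>1/u)$ is equivalent to $k(u)=\sqrt u\,e^{(\sin\log u)/2}$. If $X$ satisfied \eqref{SD}, Theorem \ref{thm:nec}(iv) would give a concave $\hat k$ equivalent to $k$ at $0$. Then $k(u)=\lim_{j\to\infty}e^{\pi j}\hat k(e^{-2\pi j}u)$ would be concave. This is false, since $k'(e^{-\pi})=0<k'(1)$.
\end{example}

\begin{example}[Neither order is necessary]\label{ex:atom}
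Let $G$ be the distribution of $I_1Z_1+I_2Z_2$, where the four variables are independent, $I_i$ is Bernoulli$(1/2)$ and $Z_i$ is Pareto$(1)$. Each summand is in $\cH$, so $G$ satisfies \eqref{SD}. We have $G=1/4$ on $[0,1]$ and, by \eqref{pareto},
\begin{equation}\label{Gtail}
\overline G(y)=\frac1y+\frac{\log(y-1)}{2y^2},\qquad y\ge2 .
\end{equation}
Let $C$ be Cauchy$(m,\sigma)$. The ratio $G(y)/\p(C\le y)$ decreases strictly on $[0,1]$. The ratio
\[
\frac{\overline G(y)}{\p(C>y)}=\frac\pi\sigma\Big(1+\frac{\log y}{2y}+O(1/y)\Big)
\]
eventually exceeds its limit, so it is not increasing either.
\end{example}

One might also hope to remove the convexity assumption from Theorem \ref{thm:main}. This fails as well.

\begin{example}[Likelihood ratio order does not always preserve \eqref{SD}]
Take $G$ from Example \ref{ex:atom}. By \eqref{Gtail}, $k(u)=\overline G(1/u)$ is strictly convex on $(0,1/x]$ for some $x>2$. Put $t=2x-1/2$. Choose $a_0<1/2$ so close to $1/2$ that $at+b>x$, $bt+a>x$ and $x/b>t$ for all $a\in[a_0,1/2]$, where $b=1-a$. Let $X_1,X_2$ be iid with distribution proportional to $(\delta+\id_{\{y>t\}})\dd G(y)$. Expanding the product of the two weights gives, for these $a$,
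\[
(\delta+\overline G(t))^2\,\p(aX_1+bX_2>x)
=\overline G(t)^2+\delta\Big(\frac32\overline G(t)+\frac{k(a/x)+k(b/x)}4\Big)+O(\delta^2).
\]
For small $\delta>0$, this is larger at $a=a_0$ than at $a=1/2$, so \eqref{SD} fails. The atom of $G$ is not essential. By Proposition \ref{prop:H}, $G$ is a weak limit of distributions with densities that satisfy \eqref{SD}, and their reweighted versions converge weakly to the distribution of $X_1$.
\end{example}

Finally, the regularity that \eqref{SD} imposes at infinity has no analogue on bounded sets. The next result, proved in Appendix \ref{app:pert}, shows that a density satisfying \eqref{SD} may have downward jumps and any finite number of modes.

\begin{proposition}\label{prop:pert}
Let $f_0$ be the Pareto$(1)$ density, and let $f_1$ be any density of bounded variation with compact support in $(1,\infty)$. Then $(f_0+\delta f_1)/(1+\delta)$ satisfies \eqref{SD} for all sufficiently small $\delta>0$.
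\end{proposition}

\section{Concluding remarks}\label{sec:conc}

For non-degenerate distributions, \eqref{SD} lies between domination of a Cauchy distribution in likelihood ratio order and in usual stochastic order. Our description is exact for right tails up to asymptotic equivalence, for the families in Corollary \ref{cor:fam}, and for L\'evy processes. For a general distribution we do not give a condition that is both necessary and sufficient, beyond the integral reformulation for densities provided by Lemma \ref{lem:rep}. Section \ref{sec:gap} rules out the most natural candidates.

Two questions remain. First, does every stable distribution satisfying \eqref{SD} have a density with convex reciprocal? If so, all of them could be used in Theorem \ref{thm:main}. Second, the dependence allowed in that theorem differs from the common factor dependence studied by \cite{CHWZ25} and \cite{MCL26}, and it would be useful to have one condition covering both.

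\appendix

\section{The sum of two Pareto random variables}\label{app:sum}

By \eqref{pareto}, $Z_1+Z_2$ has tail $2/x+2\log(x-1)/x^2$ for $x\ge2$. Put $z=x-1$. The density is $g(x)=2N(x)/x^3$ for $x>2$, where
\[
N(x)=z-\frac1z+2\log z,\qquad N'(x)=\frac{x^2}{z^2}.
\]
With $Q=x^3/(z^2N)>0$, differentiation gives
\[
\Big(\frac1g\Big)''=\frac xN\Big(Q^2-4Q+\frac xzQ+3\Big)\ge\frac xN\,(Q^2-3Q+3)>0 .
\]
Since $1/g=\infty$ on $(-\infty,2]$, the function $1/g$ is convex on $\R$. For any $m\in\R$ and $\sigma\ge0$,
\[
\big((x-m)^2+\sigma^2\big)g(x)=2+\frac{4\log x}x+O(1/x),\qquad x\to\infty.
\]
This function eventually exceeds its limit, so it is not increasing.

\section{Proof of Proposition \ref{prop:pert}}\label{app:pert}

For $x\in\R$ and $\rho\in(0,1)$, define the bilinear expression
\[
\Delta(g_1,g_2)=\int_0^\infty t\,\big[g_1(x+t)g_2(x-\rho t)-g_1(x+\rho t)g_2(x-t)\big]\dd t .
\]
Take $h\equiv1$ in Lemma \ref{lem:rep} and substitute $\rho=e^{-s}$. This shows that, for iid variables with density $f$, the probability $\p(aX_1+bX_2>x)$ with $b=1-a$ is an absolutely continuous function of $\rho=a/b$, with derivative $\Delta(f,f)$. It therefore suffices to prove $\Delta(f,f)\ge0$ for $f=f_0+\delta f_1$.

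We have $\Delta(f_0,f_0)=0$ for $x\le1$. For $x>1$, differentiating \eqref{pareto} gives
\begin{equation}\label{margin}
\Delta(f_0,f_0)=\frac{b^3(1-\rho)}{x^2}\Big(\log(1+z)-\frac z{1+z}\Big)>0,
\qquad z=\frac{x(x-1)}{ab}\ge4x(x-1).
\end{equation}
Let $f_1$ be supported in $[x_1,x_2]$, where $x_1>1$. There are three cases.

If $x\le(1+x_1)/2$, the negative term in $\Delta(f,f)$ involves only $t\le x-1$, and hence only arguments below $x_1$. So $\Delta(f,f)\ge\Delta(f_0,f_0)\ge0$.

If $x\ge x_2$, then $f=f_0$ on $(x,\infty)$. A change of variable in the positive term gives
\[
\Delta(f,f)=\int_0^{x-1}t\,f(x-t)\Big(\frac1{(\rho x+t)^2}-\frac1{(x+\rho t)^2}\Big)\dd t\ge0 .
\]

If $(1+x_1)/2<x<x_2$, then \eqref{margin} gives $\Delta(f_0,f_0)\ge c(1-\rho)$, where $c>0$ does not depend on $x$ or $\rho$. For $i,j\in\{0,1\}$, the integrand of $\Delta(f_i,f_j)$ is non-negative when $t>x_2$. Both densities are bounded, and
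\[
\int_0^{x_2}|f_i(x\pm t)-f_i(x\pm\rho t)|\dd t\le x_2(1-\rho)\,\mathrm{TV}(f_i),
\]
where $\mathrm{TV}$ denotes total variation. Hence $\Delta(f_i,f_j)\ge-M(1-\rho)$ for a constant $M$ that does not depend on $x$ or $\rho$. It follows that
\[
\Delta(f,f)\ge\big(c-(2\delta+\delta^2)M\big)(1-\rho),
\]
which is non-negative for small $\delta$. \qed

\end{document}
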